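# Growth of a Black Hole from Matter of Unknown Constitution

Claude

*Autonomous unpublished manuscript*

*ABSTRACT.* A spherical shower falls on an empty region, flat or Schwarzschild. Nothing is assumed about the matter except the dominant energy condition. We prove that if the shower is thin enough and fast enough at one moment, however dilute, then every smooth evolution leads to a trapped surface. This surface encloses all but an explicitly bounded part of the mass. The threshold involves the fourth power of the compactness, and exact solutions that bounce show that this power is optimal.

## 1. INTRODUCTION

Einstein's equations do not tell a shell of matter how to move. Fronsdal [F] made this point for a thin shell between two Schwarzschild regions. He concluded that the trajectory cannot be predicted without knowing the internal forces. He also argued that the shell will not overtake its horizon, and that the inward motion will most likely stop. We shall show that the outcome can be predicted after all, for a large class of showers, if energy is positive and does not travel faster than light.

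Let an observer send a flash of light outwards through an approaching shower. He records the mass $\mu$ of the shower, its outer radius $R$, its duration $\Delta$ in advanced time $v$, and the integral

$$Q=\int 2\pi r^2(\rho-p)\,dv .$$

Here $\rho$ is the energy density and $p$ the radial pressure. The number $Q$ vanishes for pure ingoing radiation. For a distant stream with a large Lorentz factor $\gamma$ it is about $\mu/2\gamma^2$. Let $M$ be the total mass, including that of any black hole already present. Our result is that

$$\Theta:=\Big({R\over M}\Big)^4\Big({\Delta\over R}+{Q\over\mu}\Big)\le{1\over32}\tag{1.1}$$

forces a trapped surface, provided that the metric stays smooth. The fraction of the shower's mass that can escape is at most ${5\over2}\Theta^{2/3}$.

The ratio $M/R$ may be as small as we please. After the measurement the matter may thicken, split, radiate, or develop pressure or tension. On the other hand, for every large $R/M$ there are smooth showers with $\Theta<2000$ that turn back and trap nothing.

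A rough argument suggests the exponent. The stiffest thin shell has a rest mass that grows like $r^{-2}$ as it contracts. It therefore stops near the radius $R/\sqrt\gamma$, which is too late if $\gamma\gg(R/M)^2$. The problem is to prove that no other arrangement of matter does essentially better.

Trapped surface formation has been proved for particular kinds of matter. The earlier formation theorems for general matter that we know of impose conditions on the motion throughout the evolution. Condition (1.1) concerns the initial data alone. We return to this comparison in Section 3.5.

## 2. MATTER WITHOUT AN EQUATION OF STATE

*2.1. The metric and the field equations.*

We take $G=c=1$ and consider a smooth line element

$$ds^2=F\,du\,dv-r^2d\Omega^2,\qquad F>0,\ r>0,$$

with $u$ and $v$ increasing towards the future. Subscripts $u,v$ on scalars denote derivatives. The mass function $m$ is defined by

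$$\chi:=1-{2m\over r}=-{4r_ur_v\over F}.$$

A sphere with $r_u<0$ is trapped if $r_v<0$, and marginal if $r_v=0$. Einstein's equations give

$$\Big({r_u\over F}\Big)_u=-{4\pi r\over F}T_{uu},\qquad \Big({r_v\over F}\Big)_v=-{4\pi r\over F}T_{vv},\qquad r_{uv}=-{Fm\over2r^2}+4\pi rT_{uv}.\tag{2.1}$$

If $p_\perp$ is the transverse pressure, one of the contracted Bianchi identities reads

$$(r^2T_{uu})_v+F\,(r^2T_{uv}/F)_u=-Frr_u\,p_\perp.\tag{2.2}$$

An observer with velocity $(s\,\partial_u+s^{-1}\partial_v)/\sqrt F$ measures

$$\rho=(s^2T_{uu}+s^{-2}T_{vv}+2T_{uv})/F,\qquad \rho-p=4T_{uv}/F .$$

In particular, $\rho-p$ is the same for all such observers.

The dominant energy condition implies that $T_{uu},T_{vv},T_{uv}\ge0$, and that $p_\perp\le\rho$ for every $s$. Minimizing over $s$ we obtain, with $w=1$,

$$T_{uu},\,T_{vv},\,T_{uv}\ge0,\qquad p_\perp\le{2w\over F}\Big(T_{uv}+\sqrt{T_{uu}T_{vv}}\Big).\tag{2.3}$$

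This is all that we shall use. We keep the parameter $w$ because softer matter satisfies (2.3) with $w<1$.

Where $r_u<0$, set

$$n=-r_u,\qquad \kappa={F\over2n},\qquad (P,S,W)={4\pi r^2\over n}\,(T_{uv},T_{uu},T_{vv}).$$

Then $r_v=\kappa\chi/2$ and $P=2\pi r^2\kappa(\rho-p)$. Equations (2.1) yield

$$m_v={nW\over\kappa}+{\chi P\over2},\qquad -m_u={nP\over\kappa}+{\chi S\over2},\tag{2.4}$$

$$(\ln\kappa)_u=-{S\over r},\qquad (\ln n)_v={\kappa m\over r^2}-{P\over r}.\tag{2.5}$$

Substitute (2.5) into (2.2). The two terms in $PS$ cancel, and we are left with $P_u+S_v=4\pi Frp_\perp-\kappa mS/r^2$. Hence, wherever $m\ge0$,

$$P_u+S_v\le{2wn\over r}\big(P+\sqrt{SW}\big).\tag{2.6}$$

We normalize $v$ so that $\kappa=1$ on the initial outgoing cone $u=u_0$. On that cone $dv=2\,dr/\chi$, the usual advanced time. To its future $\kappa\le1$, by (2.5). The origin of $v$ remains free.

*2.2. What the Bianchi identities do imply.*

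Inequality (2.6) is not an equation of motion, but it leads to a monotone quantity. We find it by the classical method of multipliers.

Put $x=r-v/2$. Let $\varphi$ and $g$ be positive functions of $(x,v)$, and let $f=\varphi-g/2$. For these three functions a prime denotes $\partial/\partial x$, and a dot denotes $\partial/\partial v$ at fixed $x$. Define

$$A=fP+g\,m_v,\qquad B=fS-g\,m_u .$$

**Lemma.** *Assume (2.3), with $n>0$, $0\le\chi\le1$, $\kappa\le1$, $v>0$ and $x>0$. Suppose that $f,f',\dot g\ge0$, that $g'>0$, and that*

$$\varphi'\ge{2w\varphi\over x}+{\dot g\over\kappa},\qquad -\dot\varphi\,g'\ge{w^2\varphi^2\over x^2}.\tag{2.7}$$

*Then $A\ge0$, $B\ge0$ and $A_u+B_v\le0$.*

*Proof.* The signs of $A$ and $B$ follow from (2.4). We have $x_u=-n$ and $x_v=-q/2$, where $q=1-\kappa\chi\ge0$. The second derivatives of $m$ cancel in $A_u+B_v$, so that

$$A_u+B_v=f(P_u+S_v)-nf'P+\Big(\dot f-{q\over2}f'\Big)S-ng'm_v-\Big(\dot g-{q\over2}g'\Big)m_u .$$

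Inserting (2.4), we get

$$
\begin{aligned}
A_u+B_v={}&f(P_u+S_v)+nP\Big(-f'-{g'\over2\kappa}+{\dot g\over\kappa}\Big)-{g'\over\kappa}\,n^2W\\
&+S\Big(\dot f+{\chi\over2}\dot g-{q\over2}f'-{q\chi\over4}g'\Big).
\end{aligned}
$$

Now use (2.6), together with $f/r\le\varphi/x$, $\kappa\le1$ and $0\le\chi\le1$:

$$A_u+B_v\le nP\Big(-\varphi'+{2w\varphi\over x}+{\dot g\over\kappa}\Big)+\Big(\dot\varphi\,S+{2w\varphi\over x}\,n\sqrt{SW}-g'n^2W\Big).$$

The first term is nonpositive by the first condition in (2.7). The second is a quadratic form in $\sqrt S$ and $n\sqrt W$, and it is nonpositive by the second condition. ∎

The Lemma holds in a strong field, up to and including a marginal sphere. The only unknown that enters (2.7) is $\kappa$, and we shall see that the Lemma itself controls it.

## 3. CAPTURE OF A SHOWER

*3.1. The trapped sphere.*

Fix $M>0$ and put $V=2M/3$. Consider the rectangle

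$$u_0\le u\le u_1,\qquad 0<v_0\le v\le V .$$

Assume that the metric is smooth there and satisfies the dominant energy condition. We impose the following conditions on the two past edges.

(a) On the initial cone $u=u_0$ we have $r_u<0<r_v$ and $\kappa=1$, and $m(u_0,V)\ge M$.

(b) On the inner edge $v=v_0$ the energy momentum tensor vanishes and $m\ge0$.

The initial data determine the number

$$J=\int_{v_0}^V\Big(2\pi r^5v^{-1/3}(\rho-p)+{3\over2}\,r^2v^{2/3}m_v\Big)\Big|_{u=u_0}dv,\qquad \varepsilon={J\over M^{11/3}} .\tag{3.1}$$

Let $u_*$ be the largest number in $[u_0,u_1]$ such that $r_v(u,V)\ge0$ for all $u\le u_*$.

**Theorem 1.** *If $\varepsilon\le1/4$, then for $u_0\le u\le u_*$ and $v_0\le v\le V$,*

$$r(u,v)>M,\qquad m(u,V)\ge(1-\varepsilon)M.\tag{3.2}$$

*Consequently, if the inner edge reaches the radius $M$, the rectangle contains trapped spheres. In that case the sphere $(u_*,V)$ is marginal, with radius at least $2(1-\varepsilon)M$.*

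*Proof.* Choose units in which $M=1$. At $(u_0,V)$ we have $r>2m\ge2$, so $x>5/3$. Take any $\bar u\le u_*$ such that $x(u,V)\ge1$ for $u\le\bar u$, and let $D=[u_0,\bar u]\times[v_0,V]$.

By (2.1), $r_u/F$ is nonincreasing in $u$ and $r_v/F$ is nonincreasing in $v$. Thus $r_u<0\le r_v$ on $D$. By (2.4) and (b), $m\ge0$, so $0\le\chi\le1$. Also $\kappa\le1$. Since $x_v\le0$, we have $x\ge1$ throughout $D$.

We choose the weights

$$\varphi=h\,x^3v^{-1/3},\qquad g={3\over2}\,h\,x^2v^{2/3},\qquad h=1-{1\over8x^4},$$

and we set

$$\lambda={xh'\over h}={1\over2(x^4-1/8)}\le{4\over7}.$$

Then

$$\varphi'=(3+\lambda){\varphi\over x},\qquad \dot\varphi=-{\varphi\over3v},\qquad g'=(2+\lambda){g\over x}\ge{3v\varphi\over x^2},\qquad \dot g={\varphi\over x}.$$

On $D$ the function $f=hx^2v^{-1/3}(x-3v/4)$ is positive and increasing in $x$. The second condition in (2.7) holds with $w=1$, and the first reduces to

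$$1/\kappa\le1+\lambda.\tag{3.3}$$

We claim that (3.3) holds strictly on $D$. It does so at $u=u_0$. Suppose that equality first occurs at $u=u'$. The Lemma then applies for $u\le u'$.

Integrate $A_u+B_v\le0$ over $[u_0,u']\times[v_0,v]$. On the inner edge $B=0$, and on the cone $u=u'$ we have $A\ge0$. On the initial cone the integral of $A$ is at most $J$, because $f\le r^3v^{-1/3}$ and $g\le{3\over2}r^2v^{2/3}$. Therefore, for every $v$,

$$\int_{u_0}^{u'}\big(fS+g\,|m_u|\big)(u,v)\,du\le J.\tag{3.4}$$

For $x\ge1$ and $v\le2/3$,

$$rf=hx^2v^{-1/3}\Big(x^2-{xv\over4}-{3v^2\over8}\Big)\ge{2\over3}\Big({3\over2}\Big)^{1/3}hx^4\ge{3\over4}\Big(x^4-{1\over8}\Big)={3\over8\lambda}.$$

Along an ingoing ray $x$ decreases, so $\lambda$ is largest at $u'$. From (2.5) and (3.4) we find, at $(u',v)$,

$$\ln{1\over\kappa}=\int_{u_0}^{u'}{S\over r}\,du\le{8\lambda\over3}J\le{2\lambda\over3}.$$

But $\ln(1+\lambda)\ge2\lambda/(2+\lambda)\ge7\lambda/9$. So equality cannot occur in (3.3), and the claim is proved. It follows that (3.4) holds for all $u'\le\bar u$.

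On the outer edge of $D$,

$$g\ge{3\over2}\cdot{7\over8}\Big({2\over3}\Big)^{2/3}=\Big({1029\over1024}\Big)^{1/3}>1 .$$

By (3.4) the mass lost along that edge is at most $J$. Hence $m(u,V)\ge1-\varepsilon\ge3/4$ for $u\le\bar u$.

If $x(\bar u,V)$ were equal to 1, we would have $r=4/3<3/2\le2m$ there, contrary to $\chi\ge0$. Thus $x(u,V)$ never reaches 1 for $u\le u_*$. We may therefore take $\bar u=u_*$, which proves (3.2).

If the inner edge reaches $r=M$, then (3.2) shows that $u_*<u_1$. By the definition of $u_*$, the sphere $(u_*,V)$ is marginal and there are trapped spheres arbitrarily close to it. ∎

The inner edge need not be empty. If matter crosses it, with $m\ge0$, add to $J$ the integral of $r^3v^{-1/3}S+{3\over2}r^2v^{2/3}|m_u|$ along that edge. The proof is unchanged.

Some assumption of existence is unavoidable, since no matter equations have been given. The theorem shows that the only alternative to trapping is a loss of smoothness at a radius of at least $M$, before any sphere is trapped. Dust can behave in this way, through shell crossing. For a collisionless gas [DR] and for charged scalar fields [Ko], known extension principles exclude such a breakdown away from the centre.

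*3.2. Growth of the mass.*

We return to the shower of the Introduction. The initial cone is untrapped, with $r_u<0<r_v$. It is empty except in an interval of advanced time of length $\Delta$. Across that interval the mass rises from $M-\mu\ge0$ to $M$, and $R$ is the radius at its outer end. The ingoing ray from the leading edge travels in vacuum.

**Theorem 2.** *If (1.1) holds, then the origin of $v$ can be chosen so that Theorem 1 applies, with*

$$\varepsilon M\le{5\over2}\,\mu\,\Theta^{2/3}.\tag{3.5}$$

*Proof.* Put $d=RQ/\mu$. Since $R>2M$,

$$d+\Delta=\Theta M^4/R^3<M/256 .$$

If $Q>0$, place the leading edge at $v_0=d$. The whole shower then lies in $v<V$, and

$$J\le R^3Q\,d^{-1/3}+{3\over2}R^2\mu\,(d+\Delta)^{2/3}\le{5\over2}R^2\mu\,(d+\Delta)^{2/3}={5\over2}\,\mu M^{8/3}\Theta^{2/3}.$$

If $Q=0$, any sufficiently small $v_0>0$ gives the same bound. Finally $\mu\le M$ and $32^{2/3}>10$, so $\varepsilon\le1/4$. ∎

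The distant observer sees the following, if the energy condition also holds for $v>V$. By (2.1), $r$ cannot increase along the outgoing ray from the marginal sphere $(u_*,V)$. Since $r_u<0$, no later outgoing ray reaches infinity either.

A ray that does reach infinity has $u<u_*$ and $r_v>0$. The mass is nondecreasing along it, by (2.4). The mass measured at infinity therefore never falls below $M-{5\over2}\mu\Theta^{2/3}$. The Schwarzschild radius can recede from $2M$ by at most $5\mu\Theta^{2/3}$.

*3.3. Softer matter.*

Suppose that (2.3) holds with $1/3<w\le1$. A collisionless gas, massive or massless, has $w=1/2$.

**Theorem 3.** *There are positive constants $c_w$ and $C_w$, depending only on $w$, with the following property. For a shower as in Section 3.2, suppose that*

$$\Theta_w:=\Big({R\over M}\Big)^{4w}\Big({\Delta\over R}+{Q\over\mu}\Big)\le c_w .$$

*Then the conclusions of Theorem 1 hold, with $V$ as chosen below and with $\varepsilon M=C_w\,\mu\,\Theta_w^{(3w-1)/(4w-1)}\le M/4$.*

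*Proof.* Take $M=1$ and

$$b={w\over4w-1},\qquad C={w\over1-b},\qquad k=3w+1,\qquad V=\min\Big({2\over3},{1\over C}\Big).$$

We repeat the proof of Theorem 1 with

$$\varphi=h\,x^{3w}v^{-b},\qquad g=C\,h\,x^{3w-1}v^{1-b},\qquad h=1-{1\over8x^k}.$$

For $x\ge1$ we have $\lambda=xh'/h=k/(8x^k-1)\le4/7$. Also $g/\varphi=Cv/x\le1$, so $f\ge\varphi/2$ and $f'\ge0$.

Since $\dot g=w\varphi/x$, the first condition in (2.7) follows from (3.3). The second holds because $b(3w-1)C=w^2$. In (3.4), the number $J$ is replaced by

$$J_w=\int\big(r^{3w}v^{-b}P+Cr^{3w-1}v^{1-b}m_v\big)\Big|_{u=u_0}dv .$$

Now $rf\ge x\varphi/2\ge k/(16\lambda)\ge1/(8\lambda)$. So $\ln(1/\kappa)\le2\lambda/3$ as before, provided that $J_w\le1/12$.

The mass lost along $v=V$ is at most $J_w/g_0$, where $g_0={7\over8}CV^{1-b}$. If this is at most $1/4$, then $x(u,V)$ cannot reach 1, for the same reason as before.

With $v_0$ chosen as in Theorem 2, we have $d+\Delta\le\Theta_w$ and $J_w\le(1+C)\mu\,\Theta_w^{1-b}$. All the requirements are met when $\Theta_w$ is small enough, and we may take $C_w=(1+C)/g_0$. ∎

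*3.4. A shower that turns back.*

We now show that the power $4w$ cannot be lowered when $1/2<w\le1$. The examples belong to the class of solutions without radial pressure, integrated in general by Magli [M] with the method of Ori [O]. We need a particular family in which the layers never cross, so we give the verification.

Fix $c$ with $0<c<(4w-2)/(4w+1)$. Let $\xi_1=2M/c$ and take any $\xi_2>\xi_1$. Let $m(\xi)$ be smooth and nondecreasing, equal to 0 for $\xi\le\xi_1$ and to $M$ for $\xi\ge\xi_2$. For $y\ge1$ define $U^2$ and $E>0$ by

$$U^2=(1-c)y^{4w}+{c\over y}-1,\qquad E^2=(1-c)y^{4w}+{c-2m(\xi)/\xi\over y}.$$

The function $U^2$ has a simple zero at $y=1$ and increases with $y$. Because $0\le c-2m/\xi\le c$,

$$1<{4w(1-c)-c\over2}\le{yE_y\over E}\le2w.\tag{3.6}$$

In particular $y/E$ decreases to zero as $y\to\infty$.

Let $y(\sigma)$ be the even solution of $dy/d\sigma=U$ that has its minimum $y=1$ at $\sigma=0$. Here $U$ has the sign of $\sigma$. The solution tends to infinity at the ends of a finite interval $(-\sigma_1,\sigma_1)$. Put

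$$I(\sigma,\xi)=-\int_{-\sigma_1}^{\sigma}\partial_y(y/E)\,d\sigma>0,\qquad H={y\over E}+UI,$$

and consider the metric

$$ds^2=(\theta^0)^2-(\theta^1)^2-r^2d\Omega^2,\qquad \theta^0=\xi\,d\sigma-EI\,d\xi,\qquad \theta^1=H\,d\xi,\qquad r=\xi y.\tag{3.7}$$

For $\sigma\ge0$ it is clear that $H>0$. For $\sigma<0$, the growth of $|U|$ with $y$ gives

$$|U|\,I=|U|\int_y^\infty{-\partial_y(y/E)\over|U|}\,dy<{y\over E},$$

so $0<H<y/E$. The metric is thus regular everywhere.

Direct calculation gives

$$dr=U\theta^0+E\theta^1,\qquad d\theta^0={E_y\over\xi}\,\theta^1\wedge\theta^0 .$$

Since $E^2-U^2=1-2m(\xi)/r$, the mass function is $m(\xi)$. The lines of constant $\xi$ have acceleration $a=E_y/\xi$.

In the dual frame $e_0,e_1$, the mixed component of the Hessian of $r$ is $e_0E-aU=0$. By Einstein's equations $T_{01}=0$. The mass equations and the radial Bianchi identity then read

$$e_0m=-4\pi r^2pU,\qquad e_1m=4\pi r^2\rho E,\qquad e_1p+(\rho+p)a={2E\over r}(p_\perp-p).$$

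Since $e_0m=0$, they give

$$p=0,\qquad \rho={dm/d\xi\over4\pi r^2EH}\ge0,\qquad p_\perp={yE_y\over2E}\,\rho .$$

By (3.6), $0\le p_\perp\le w\rho$. The dominant energy condition and (2.3) are therefore satisfied.

On either side of the layer $\xi_1\le\xi\le\xi_2$ the metric is vacuum. By Birkhoff's theorem it continues smoothly as Minkowski space inside and Schwarzschild space outside. Everywhere $2m/r\le c<1$, so no sphere is trapped. Each layer comes from infinity, turns at $r=\xi$, and returns to infinity.

Along an ingoing ray $r$ decreases, so the ray stays in a compact part of the $(\sigma,\xi)$ strip until it has crossed the layer. Every such ray then reaches the regular centre. The spacetime therefore contains the whole rectangle of Theorem 1, with its inner edge reaching $r=M$.

It remains to measure the shower. Send an outgoing ray into it during the infall, entering at a large radius $R_0$. Along the ray $\theta^0=\theta^1$, so $dr=(E-|U|)H\,d\xi>0$. Hence $y\ge R_0/\xi_2>1$, and the ray stays in $\sigma<0$. We find

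$$dv={2\,dr\over\chi}={2H\,d\xi\over E+|U|}\le{2y\,d\xi\over E^2},\qquad dQ=2\pi r^2\rho\,dv={dm\over E(E+|U|)}\le{dm\over E^2}.$$

Far from the centre $E\approx|U|\approx\gamma$, which explains the interpretation of $Q$ in the Introduction. Using $E^2\ge(1-c)y^{4w}$, we obtain

$$\Delta\le{2(\xi_2-\xi_1)\over1-c}\Big({\xi_2\over R_0}\Big)^{4w-1},\qquad {Q\over M}\le{1\over1-c}\Big({\xi_2\over R_0}\Big)^{4w},\qquad R-R_0\le{\Delta\over2}.$$

Thus $\Theta_w$ stays bounded as $R/M\to\infty$. A criterion with any power smaller than $4w$, and any positive constant, would be satisfied by these showers at large $R$. It would therefore be false.

For $w=1$ take $c=1/3$, so that $\xi_1=6M$, and take $\xi_2$ close to $\xi_1$. Since ${3\over2}\cdot6^4=1944$, we get $\Theta<2000$ for all large $R$. The optimal constant in (1.1) lies between $1/32$ and $2000$.

*3.5. Relation to earlier work.*

The model for a theorem of this kind is Christodoulou's criterion for the massless scalar field [C], which uses the same null rectangle. For that field his condition is much less restrictive than (1.1), and it allows an arbitrary interior. But its proof uses the wave equation. The results for charged scalar fields [AL], collisionless gases [AR] and fluids [BL] likewise use the matter equations. The criteria of [BMO] and [Kh] hold for general matter, but they detect a trapped surface that is already present in the data.

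Two works come closest to ours. Andréasson, Kunze and Rein [AKR] prove collapse for general matter with the dominant energy condition. They also require nonnegative radial pressure, an initial value of $2m/r$ close to 1, and an inward flux that stays above a fixed fraction of the energy density for all time.

Shiromizu, Izumi and Yoshida [SIY] obtain a flux criterion without symmetry and without a matter model. They assume, throughout the evolution, estimates which say that the pulse is not appreciably scattered. In spherical symmetry, inequality (3.4) derives the needed control of scattering from the initial data and the energy condition.

Fronsdal's observation that the trajectory is undetermined remains true, and so does the fact that no outside observer receives a signal from the horizon. But for showers that satisfy (1.1), no choice of internal forces compatible with dominant energy can stop the collapse. The moving shells of [F] do not contradict this. Their line element has $g_{tt}g_{rr}=-1$, so $\rho+p=0$, and any radial energy flux then violates the null energy condition.

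Several questions are left open. We have not found the best constant in (1.1). Our examples establish the power of $M/R$ through the term $Q/\mu$. They do not show that it is optimal for data with $Q=0$, or for $w\le1/2$. Finally, the argument is classical, and it does not apply to quantum radiation that violates (2.3).
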